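\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\nb}{\mathrm{N}}
\newcommand{\es}{\varnothing}
\newcommand{\sm}{\setminus}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\btw}{btw}

\title{Counting independent sets\\ beyond bipartite pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyer, Greenhill and M\"uller (2021) showed that independent sets can be counted approximately, in polynomial time, in graphs whose induced bipartite subgraphs have bounded pathwidth. We prove that bounded \emph{treewidth} is enough. As in their theorem, vertices may carry polynomially bounded weights.

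In particular, there is a fully polynomial randomised approximation scheme (FPRAS) for the number of independent sets in an even-hole-free graph. We also obtain a dichotomy. Assuming $\mathsf{NP}\ne\mathsf{RP}$, and for $d\ge5$, the $K_{1,d}$-free graphs with no induced subdivision of $H$ admit an FPRAS at every activity if and only if $H$ is planar and subcubic.

These results are out of reach of Glauber dynamics: we show that bounded bipartite pathwidth is exactly the condition under which it mixes rapidly for all polynomially bounded weights. Our algorithm uses a Markov chain on a population of independent sets, which trade components of their symmetric differences.
\end{abstract}

\section{Introduction}\label{sec:intro}

For which hereditary classes of graphs can the independent sets be counted approximately in polynomial time?\footnote{Terminology and notation are collected in Section~\ref{sec:prelim}.} Some structure is needed. If each vertex has weight $\lambda>4$, the problem is intractable already in cubic graphs~\cite{GSV,SlySun}. In bipartite graphs it is the problem \textsf{\#BIS} of~\cite{DGGJ}, for which Liu and Yin~\cite{LiuYin} have recently found a subexponential algorithm, but no FPRAS is known.

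The classical positive example is the class of line graphs, where independent sets correspond to matchings. Jerrum and Sinclair~\cite{JS} gave an FPRAS for polynomially bounded weights. Jerrum, Sinclair and Vigoda~\cite{JSV} removed the bound on the weights for line graphs of bipartite graphs. The long-standing problem of counting perfect matchings in general graphs has now been solved as well~\cite{OpenAI,LiuMeng}.

Our starting point is the paper of Dyer, Jerrum, M\"uller and Vu\v{s}kovi\'c~\cite{DJMV}, which asks how far beyond line graphs such algorithms can be taken. Its authors use decomposition theorems to reduce the problem for (claw,\,odd hole)-free and (fork,\,odd hole)-free graphs to the permanent. This permits arbitrary weights, but it needs a detailed description of each class to which it is applied.

Dyer, Greenhill and M\"uller~\cite{DGM} found a criterion which needs no such description. The symmetric difference of two independent sets induces a bipartite graph. If that graph has small pathwidth, we can sweep across it, turning one set into the other with only a few vertices missing at any moment. They deduced that \emph{Glauber dynamics}, which inserts or deletes one vertex at a time, mixes rapidly in any class of bounded \emph{bipartite pathwidth}, for polynomially bounded weights. Claw-free graphs form such a class.

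However, the criterion fails even for trees. It therefore says little about classes defined by forbidding cycles, or subdivisions of a fixed graph, which are central in structural graph theory. A prominent example is the class of \emph{even-hole-free} graphs~\cite{Vus}, in which every induced bipartite subgraph is a forest. As forests have logarithmic pathwidth, the method of~\cite{DGM} gives an approximation in time $n^{O(\log n)}$. The polylogarithmic bound on tree independence number in~\cite{CGHLS} also leads to a quasi-polynomial algorithm. To our knowledge, no polynomial time approximation scheme was known, even without weights.

We show that pathwidth can be replaced by treewidth. In Section~\ref{sec:main} we give an FPRAS for every class of bounded \emph{bipartite treewidth}, with polynomially bounded weights. Nothing is assumed about the non-bipartite subgraphs. In particular, the graph itself may have large treewidth, in contrast to~\cite{EF}. These classes include line graphs, so exact counting is \textsf{\#P}-hard in general. The algorithm never computes a decomposition of any kind. Tree decompositions appear only in its analysis.

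Section~\ref{sec:classes} gives applications. The first is to even-hole-free graphs, and more generally to graphs with no long even hole and no large induced complete bipartite graph. The second concerns $K_{1,d}$-free graphs with no induced subdivision of a fixed graph $H$. For $d\ge5$ we settle the complexity for every $H$: the tractable cases are those in which $H$ is planar and subcubic. This is a counterpart for induced subdivisions of Jerrum's classification~\cite{Jerrum} of Glauber dynamics on $H$-free graphs of bounded degree, and it needs no bound on the degree.

In Section~\ref{sec:limits} we prove a converse to the theorem of~\cite{DGM}. In \emph{every} hereditary class of unbounded bipartite pathwidth, chains which change one vertex at a time need superpolynomial time, for suitable polynomially bounded weights. On chordal graphs they need time $n^{\Omega(\log n)}$ even without weights. So a better analysis of the old algorithm could not give our results.

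The chain we use instead holds many independent sets at once, and two of them may exchange a component of their symmetric difference. Such moves were used by Houdayer~\cite{Houdayer} for spin glasses, and related population dynamics are studied by Caputo and Sinclair~\cite{CS}. The analysis has two steps. We first prove a Poincar\'e inequality for a pair of sets $(X,Y)$, but only for functions of the form $f(X)+g(Y)$. We then convert it into a spectral gap by taking many copies of each distribution in a graded sequence. We credit this two-step plan to the work on perfect matchings in~\cite{OpenAI}, and claim no novelty for the second step (Lemma~\ref{lem:population}), although we prove it in full. The new ingredient is Lemma~\ref{lem:variance}. It cuts a difference of bounded treewidth into nested pieces, and never has more than a bounded number of vertices missing.

One limitation should be stated at the outset. Our running time is polynomial in the weights, as in~\cite{JS,DGM}. It is not polynomial in their logarithms, as in~\cite{JSV,DJMV}. We do not settle the case of exponentially large weights, and we return to it in Section~\ref{sec:parameters}.

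\subsection{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $G=(V,E)$, $n=|V|$ and $[k]=\{1,\dots,k\}$. For $S\subseteq V$, the subgraph induced by $S$ is $G[S]$, and $G\sm S=G[V\sm S]$. The set of vertices outside $S$ with a neighbour in $S$ is $\nb_G(S)$, and $\nb_G[S]=S\cup\nb_G(S)$. We identify a connected component with its vertex set. Symmetric difference is denoted by $\oplus$, and we abbreviate $S\cup\{u\}$ and $S\sm\{u\}$ to $S+u$ and $S-u$.

A class is \emph{hereditary} if it is closed under taking induced subgraphs. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. A \emph{hole} is an induced cycle of length at least four. A graph is \emph{subcubic} if its maximum degree is at most three. A \emph{subdivision} of $H$ is obtained by replacing its edges with internally disjoint paths of length at least one.

A \emph{tree decomposition} of a graph $H$ is a tree whose nodes carry subsets of $V(H)$, called \emph{bags}. Every edge must lie within a bag, and the nodes whose bags contain any given vertex must form a non-empty subtree. Its \emph{width} is one less than the size of its largest bag. The \emph{treewidth} of $H$ is the least possible width, and the \emph{pathwidth} is the least possible width when the tree is a path. The \emph{bipartite treewidth} $\btw(G)$ is the largest treewidth of an induced bipartite subgraph of $G$. \emph{Bipartite pathwidth} is defined in the same way. See~\cite{Diestel} for background.

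Let $\cI(G)$ be the family of independent sets of $G$. Each vertex $v$ has a positive rational weight $w(v)$, and we put
\[
w(S)=\prod_{v\in S}w(v),\qquad W(G)=\sum_{I\in\cI(G)}w(I),\qquad \mu_G(I)=\frac{w(I)}{W(G)}\quad(I\in\cI(G)).
\]
If all the weights are equal, their common value is the \emph{activity}. We measure the size of the weights by
\[
\Lambda=1+2\sum_{v\in V}w(v).
\]
Thus $\Lambda=2n+1$ in the unweighted case, and very small weights do no harm. Expanding $\Lambda^k$ shows that
\begin{equation}\label{eq:Lambda}
\sum_{(P,Q)}w(P)\,w(Q)\le\Lambda^k,
\end{equation}
where the sum is over ordered pairs of disjoint sets $P,Q\subseteq V$ with $|P\cup Q|\le k$.

An \emph{$\varepsilon$-approximation} to $W$ is a number between $(1-\varepsilon)W$ and $(1+\varepsilon)W$. An FPRAS returns one with probability at least $\frac34$, in time polynomial in $1/\varepsilon$ and the size of the input.

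Let $P$ be a finite Markov chain which is reversible with respect to a positive distribution $\pi$. Its \emph{Dirichlet form} is
\[
\cE(f)=\tfrac12\sum_{x,y}\pi(x)P(x,y)\bigl(f(x)-f(y)\bigr)^2.
\]
From $(a+b)^2\le2a^2+2b^2$ we have
\begin{equation}\label{eq:form}
\cE(f+g)\le2\cE(f)+2\cE(g),\qquad \cE(f)\le2\,\Ex_\pi f^2.
\end{equation}
Suppose that $\Var_\pi f\le\tau\,\cE(f)$ for all $f$. Then the lazy chain, which stays still with probability $\frac12$ and otherwise follows $P$, is within total variation distance $\delta$ of $\pi$ after
\begin{equation}\label{eq:mixing}
\bigl\lceil 2\tau\ln\bigl(1/(\delta\pi(x))\bigr)\bigr\rceil
\end{equation}
steps from the state $x$. See~\cite[Chs.\,12 and 13]{LP}.

\section{Approximating $W(G)$ for bounded bipartite treewidth}\label{sec:main}

This section is devoted to the following result.

\begin{thm}\label{thm:main}
There are randomised algorithms which, given a weighted graph $G$ and an integer $p\ge\btw(G)$,
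\begin{enumerate}[label=\textup{(\roman*)},topsep=3pt,itemsep=0pt]
\item output an independent set whose distribution is within total variation distance $\delta$ of $\mu_G$;
\item output an $\varepsilon$-approximation to $W(G)$ with probability at least $\frac34$.
\end{enumerate}
Their running times are bounded by a fixed polynomial in $n$, $\Lambda^{p+1}$, the bit size of the weights, and $\log(1/\delta)$ or $1/\varepsilon$ respectively.
\end{thm}

We begin with the decomposition used in the analysis. We then prove an inequality for $\mu_G$, and design a Markov chain to fit it.

\subsection{Elimination forests}\label{sec:forest}

It is convenient to use treewidth in the following well-known form. In a rooted forest, let $C_u$ denote the set consisting of $u$ and all its descendants.

\begin{lemma}\label{lem:forest}
If $H$ has treewidth at most $p$, there is a rooted forest on $V(H)$ such that
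\begin{enumerate}[label=\textup{(\roman*)},topsep=3pt,itemsep=0pt]
\item the sets $C_u$, for the roots $u$, are the components of $H$;
\item the sets $C_u$, for the children $u$ of any vertex $v$, are the components of $H[C_v-v]$;
\item $|\nb_H(C_u)|\le p$ for every $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Root a tree decomposition of width at most $p$. Let $t(u)$ be the node of least depth whose bag contains $u$, and order $V(H)$ by non-decreasing depth of $t(u)$. In each component of $H$, make the first vertex a root and delete it. The first vertices of the resulting components are its children, and we continue recursively. This gives (i) and (ii). Moreover, $u$ is the first vertex of $C_u$, and each $x\in\nb_H(C_u)$ is an ancestor of $u$, so precedes $u$.

Since $H[C_u]$ is connected, the nodes whose bags meet $C_u$ form a subtree. Its node of least depth is $t(u)$. Any $x\in\nb_H(C_u)$ lies in the bag of a node of this subtree. It also lies in the bag of $t(x)$, which is no deeper than $t(u)$. The path between these two nodes passes through $t(u)$. Hence the bag of $t(u)$ contains $\nb_H(C_u)$, as well as $u$, which proves (iii).
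\end{proof}

\subsection{Switching a component}\label{sec:switch}

Let $X,Y\in\cI(G)$ and $u\in X\oplus Y$, and let $C=C(X,Y,u)$ be the component of $G[X\oplus Y]$ which contains $u$. Then $X\oplus C$ and $Y\oplus C$ are independent sets, and the product of their weights is $w(X)w(Y)$. We call this operation \emph{switching} $C$, and we call $X\sm C$ and $Y\sm C$ the \emph{contexts} of the switch.

\begin{obs}\label{obs:context}
Let $X,Y$ be independent samples from $\mu_G$. Condition on the event that $u\in X\oplus Y$, $X\cap C=A$ and $Y\cap C=A'$. Then the two contexts are independent, and each has distribution $\mu_{G'}$, where $G'=G\sm\nb_G[A\cup A']$.
\end{obs}

\begin{proof}
The vertices of $X\cap Y$ are isolated in $G[X\cup Y]$, so $C$ is also a component of $G[X\cup Y]$. The event therefore consists exactly of the pairs $(A\cup U,A'\cup U')$ with $U,U'\in\cI(G')$. Such a pair has probability proportional to $w(U)w(U')$.
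\end{proof}

Fix a function $f:\cI(G)\to\mathbb R$. The average effect on $f$ of replacing $A$ by $A'$ is
\[
m(A,A')=\Ex_{U\sim\mu_{G'}}\bigl[f(A'\cup U)-f(A\cup U)\bigr].
\]
For $u\in V$ and $X,Y\in\cI(G)$, define
\begin{align*}
\phi_u(X)&=\bigl(f(X)-f(X-u)\bigr)^2,\\
\psi_u(X,Y)&=\bigl(f(X\oplus C)-f(X)-m(X\cap C,Y\cap C)\bigr)^2,
\end{align*}
where $C=C(X,Y,u)$, and where $\psi_u(X,Y)=0$ if $u\notin X\oplus Y$. With $X,Y$ independent samples from $\mu_G$, let
\[
\cD_G(f)=\sum_{u\in V}\Ex\,\phi_u(X),\qquad \cV_G(f)=\sum_{u\in V}\Ex\,\psi_u(X,Y).
\]
The first quantity measures the effect of deleting a vertex. The second does not measure the effect of a switch, but only how much that effect \emph{depends on its context}.

\subsection{A variance inequality}\label{sec:variance}

A canonical path from $I$ to $J$ must keep each piece of $I\oplus J$ switched while it works on the next. In a tree, this leaves up to about $\log n$ vertices missing. But if context hardly matters, we can evaluate each piece by itself, with nothing else switched. Then only the boundary of that piece is missing.

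\begin{lemma}\label{lem:variance}
If $\btw(G)\le p$, then every $f:\cI(G)\to\mathbb R$ satisfies
\[
\Var_{\mu_G}f\le3n\Lambda^{p+1}\bigl(\cD_G(f)+\cV_G(f)\bigr).
\]
\end{lemma}

\begin{proof}
For every $D\subseteq V$ such that $G[D]$ is bipartite, fix a forest for $G[D]$ as in Lemma~\ref{lem:forest}. Regard its roots as siblings of one another, and fix an order on each set of siblings. It is important that these choices depend on $D$ alone.

Let $I,J\in\cI(G)$, $D=I\oplus J$ and $H=G[D]$. For disjoint $S,B\subseteq D$ with $\nb_H(S)\subseteq B$, define
\[
I[S,B]=\bigl(I\sm(S\cup B)\bigr)\cup(J\cap S),\qquad
J[S,B]=\bigl(J\sm(S\cup B)\bigr)\cup(I\cap S).
\]
These sets arise by deleting $B$ and then switching some components of $H\sm B$. So they are independent, and
\begin{equation}\label{eq:hybrid}
I[S,B]\oplus J[S,B]=D\sm B,\qquad w(I)\,w(J)=w(I[S,B])\,w(J[S,B])\,w(B).
\end{equation}

For $u\in D$, let $B_u=\nb_H(C_u)$, and let $S_u$ be the union of the sets $C_x$ over the siblings $x$ which precede $u$. Let $B'_u=B_v+v$ if $u$ has parent $v$, and $B'_u=\es$ if $u$ is a root. Then $|B'_u|\le p+1$, and both $S_u$ and $C_u$ are unions of components of $H\sm B'_u$.

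\smallskip\noindent\emph{An identity.}
We switch each $C_u$ in two different contexts, putting
\begin{align*}
a_u&=f(I[C_u,B_u])-f(I[\es,B_u]),\\
b_u&=f(I[S_u\cup C_u,B'_u])-f(I[S_u,B'_u]).
\end{align*}
The sum of $b_x$ over a set of siblings telescopes. Over the roots it is $f(J)-f(I)$. Over the children of $u$ it is
\[
f(I[C_u-u,B_u+u])-f(I[\es,B_u+u]).
\]
Let $c_u$ be $a_u$ minus this last quantity. Summing over $u$ gives
$\sum_u c_u=\sum_u a_u-\sum_u b_u+f(J)-f(I)$. Writing $m_u=m(I\cap C_u,J\cap C_u)$, we obtain
\begin{equation}\label{eq:identity}
f(J)-f(I)=\sum_{u\in D}\bigl(c_u+(b_u-m_u)-(a_u-m_u)\bigr).
\end{equation}

We now identify the terms. If $u\in I$, then $I[C_u-u,B_u+u]=I[C_u,B_u]$ and $I[\es,B_u+u]=I[\es,B_u]-u$. If $u\in J$, then $I[C_u-u,B_u+u]=I[C_u,B_u]-u$ and $I[\es,B_u+u]=I[\es,B_u]$. In either case,
\begin{equation}\label{eq:c}
c_u^2\le\phi_u(I[\es,B_u])+\phi_u(I[C_u,B_u]).
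\end{equation}
Next let $(S,B)$ be $(\es,B_u)$ or $(S_u,B'_u)$. The component of $H\sm B$ containing $u$ is $C_u$, and it is disjoint from $S$. So $I[S,B]$ and $J[S,B]$ agree on $C_u$ with $I$ and $J$ respectively, and
\begin{equation}\label{eq:ab}
\begin{aligned}
(a_u-m_u)^2&=\psi_u\bigl(I[\es,B_u],J[\es,B_u]\bigr),\\
(b_u-m_u)^2&=\psi_u\bigl(I[S_u,B'_u],J[S_u,B'_u]\bigr).
\end{aligned}
\end{equation}

\smallskip\noindent\emph{An encoding.}
Fix $u\in V$, and fix one of the three rules $(S,B)=(\es,B_u)$, $(C_u,B_u)$ or $(S_u,B'_u)$. We claim that the map
\[
(I,J)\mapsto(X,Y,P,Q)=\bigl(I[S,B],\ J[S,B],\ I\cap B,\ J\cap B\bigr)
\]
is injective on the pairs with $u\in I\oplus J$. Indeed, $D=(X\oplus Y)\cup P\cup Q$ by~\eqref{eq:hybrid}. This determines the forest, and hence $S$. Then $I=(X\sm S)\cup(Y\cap S)\cup P$ and $J=I\oplus D$.

By~\eqref{eq:hybrid} we also have $\mu_G(I)\mu_G(J)=\mu_G(X)\mu_G(Y)\,w(P)w(Q)$, and $|P\cup Q|\le p+1$. Now let $I,J$ be independent samples from $\mu_G$. Summing over $(P,Q)$ with~\eqref{eq:Lambda}, we find that every non-negative function $\chi$ on $\cI(G)^2$ satisfies
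\begin{equation}\label{eq:encoding}
\Ex\bigl[\ind_{u\in D}\;\chi(I[S,B],J[S,B])\bigr]\le\Lambda^{p+1}\,\Ex\,\chi(I,J).
\end{equation}

Finally, \eqref{eq:identity} has at most $3n$ terms. The Cauchy--Schwarz inequality, followed by \eqref{eq:c}--\eqref{eq:encoding}, gives
\begin{align*}
2\Var_{\mu_G}f=\Ex\bigl(f(J)-f(I)\bigr)^2
&\le3n\sum_{u\in V}\Ex\Bigl[\ind_{u\in D}\bigl(c_u^2+(a_u-m_u)^2+(b_u-m_u)^2\bigr)\Bigr]\\
&\le3n\Lambda^{p+1}\bigl(2\cD_G(f)+2\cV_G(f)\bigr).\qedhere
\end{align*}
\end{proof}

\subsection{A chain on pairs of independent sets}\label{sec:pairs}

Number the vertices $v_1,\dots,v_n$ arbitrarily. For $0\le t\le n$, let $G_t=G[\{v_1,\dots,v_t\}]$, $\Omega_t=\cI(G_t)$ and $\mu_t=\mu_{G_t}$. Thus $\Omega_0=\{\es\}$. For $t\in[n]$, put
\begin{equation}\label{eq:rho}
\rho_t=\mu_t(\Omega_{t-1})=\frac{W(G_{t-1})}{W(G_t)}\ge\frac1{1+w(v_t)}\ge\frac1\Lambda.
\end{equation}
Note that $\mu_t(X)=\rho_t\,\mu_{t-1}(X)$ for $X\in\Omega_{t-1}$.

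We define a chain $P_t$ on $\Omega_t\times\Omega_{t-1}$. From the state $(X,Y)$, choose $u\in V$ uniformly at random, and attempt one of the following moves, each with probability $\frac12$.
\begin{itemize}[topsep=3pt,itemsep=2pt]
\item \emph{Update.} If $u\in X$, delete $u$ from $X$ with probability $1/\Lambda$. If $u\notin X$ and $X+u\in\Omega_t$, insert $u$ into $X$ with probability $w(u)/\Lambda$.
\item \emph{Switch.} If $u\in X\oplus Y$, and $C=C(X,Y,u)$ does not contain $v_t$, move to $(X\oplus C,Y\oplus C)$.
\end{itemize}
In all other cases the state is unchanged. Updates satisfy detailed balance for $\mu_t$. For fixed $u$, the switch is an involution which preserves $w(X)w(Y)$. So $P_t$ is reversible with respect to $\mu_t\times\mu_{t-1}$. Let $\cE_t$ be its Dirichlet form.

We make no claim about the mixing time of $P_t$. We need only the following weaker property. Let
\[
\kappa=20n^2\Lambda^{p+3}.
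\]

\begin{lemma}\label{lem:pair}
If $h(X,Y)=f(X)+g(Y)$, where $f:\Omega_t\to\mathbb R$ and $g:\Omega_{t-1}\to\mathbb R$ are arbitrary, then $\Var_{\mu_t}f\le\kappa\,\cE_t(h)$.
\end{lemma}

\begin{proof}
We also write $f$ for its restriction to $\Omega_{t-1}$. Let $\cD=\cD_{G_t}(f)$ and $\cV=\rho_t\cV_{G_{t-1}}(f)$.

Updates leave $Y$ fixed, and contribute exactly $\cD/(2n\Lambda)$ to $\cE_t(h)$. For the switches, we keep only the states with $X\in\Omega_{t-1}$. These contribute
\[
\frac{\rho_t}{4n}\sum_{u}\Ex\Bigl[\ind_{u\in X\oplus Y}\bigl(f(X\oplus C)-f(X)+g(Y\oplus C)-g(Y)\bigr)^2\Bigr],
\]
where $X,Y$ are now independent samples from $\mu_{t-1}$. Condition on $X\cap C$ and $Y\cap C$. By Observation~\ref{obs:context}, the change in $f$ and the change in $g$ become independent random variables. So the mean square of their sum is at least the variance of the first, which is the conditional expectation of $\psi_u(X,Y)$ for the graph $G_{t-1}$. It follows that
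\begin{equation}\label{eq:energy}
\cE_t(h)\ge\frac{\cD}{2n\Lambda}+\frac{\cV}{4n}\ge\frac{\cD+\cV}{4n\Lambda}.
\end{equation}

Let $\bar f$ be the mean of $f$ under $\mu_{t-1}$. If $v_t\in X\in\Omega_t$, then $\mu_t(X)=\rho_t\,w(v_t)\,\mu_{t-1}(X-v_t)$ and
\[
(f(X)-\bar f)^2\le2\phi_{v_t}(X)+2(f(X-v_t)-\bar f)^2.
\]
Hence
\[
\Var_{\mu_t}f\le\Ex_{\mu_t}(f-\bar f)^2\le2\cD+\rho_t\bigl(1+2w(v_t)\bigr)\Var_{\mu_{t-1}}f.
\]
Apply Lemma~\ref{lem:variance} to $G_{t-1}$, whose parameters are at most $n$, $\Lambda$ and $p$. Since $\rho_t\cD_{G_{t-1}}(f)\le\cD$ and $1+2w(v_t)\le\Lambda$, we get
\[
\Var_{\mu_t}f\le2\cD+3n\Lambda^{p+2}(\cD+\cV)\le5n\Lambda^{p+2}(\cD+\cV).
\]
Together with~\eqref{eq:energy}, this proves the lemma.
\end{proof}

\subsection{The population chain}\label{sec:population}

Let $M=\lceil8\kappa\rceil$. A \emph{population} consists of a set $X_{t,i}\in\Omega_t$ for each \emph{level} $0\le t\le n$ and each $i\in[M]$. Let $\pi$ be the distribution under which the $X_{t,i}$ are mutually independent, with $X_{t,i}\sim\mu_t$.

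A \emph{link} is a pair of indices $(b,a)$, where $b=(t,i)$ and $a=(t-1,j)$. There are $nM^2$ links. A step of the \emph{population chain} chooses a link uniformly at random, and applies $P_t$ to $(X_b,X_a)$. This chain is reversible with respect to $\pi$. Its Dirichlet form $\cE$ is the average of the forms $\cE_{ba}$ of the individual links.

A general function of the population is not additive on a link. However, the non-additive parts can be made orthogonal across links, while each additive part is seen by $M$ different links.

\begin{lemma}\label{lem:population}
Every function $F$ of the population satisfies $\Var_\pi F\le\frac12nM^2\,\cE(F)$.
\end{lemma}

\begin{proof}
We use the orthogonal decomposition $F=\sum_SF_S$ of a function of independent random variables~\cite{ES}. Here $S$ runs over sets of indices, $F_S$ depends only on the coordinates in $S$, and averaging $F_S$ over any one of these gives zero. So $\Var_\pi F=\sum_{S\ne\es}\Ex F_S^2$. As $\Omega_0$ is a single point, $F_S=0$ if $S$ contains an index at level $0$.

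Order the indices lexicographically. Fix a link $(b,a)$, so that $a<b$, and let $R=\{a\}\cup\{c:c\ge b\}$. Let $F'=\sum_{S\subseteq R}F_S$. This is the average of $F$ over the coordinates outside $R$. Those coordinates are neither read nor changed by a move on the link, so Jensen's inequality gives $\cE_{ba}(F')\le\cE_{ba}(F)$.

Write $F'=f+g+r$, where $f$ is the sum of the terms with $b\in S$ and $a\notin S$, $g$ is the sum of those with $b\notin S$, and $r$ is the sum of those with $a,b\in S$. Once the coordinates after $b$ are fixed, $f$ is a function of $X_b$ with mean zero, and $g$ is a function of $X_a$. Apply Lemma~\ref{lem:pair}, average over the fixed coordinates, and use~\eqref{eq:form}. This gives
\begin{equation}\label{eq:link}
\Ex f^2\le\kappa\,\cE_{ba}(F'-r)\le2\kappa\,\cE_{ba}(F)+4\kappa\,\Ex r^2.
\end{equation}

Now $F_S$ occurs in $f$ exactly when $b$ is the least element of $S$. So each non-zero $F_S$ with $S\ne\es$ occurs in $f$ for exactly $M$ links. It occurs in $r$ exactly when $a$ and $b$ are the two least elements of $S$, and this holds for at most one link. Summing~\eqref{eq:link} over all links therefore gives
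\[
M\Var_\pi F\le2\kappa nM^2\,\cE(F)+4\kappa\Var_\pi F.
\]
Since $4\kappa\le M/2$, we have $\Var_\pi F\le4\kappa nM\,\cE(F)\le\frac12nM^2\,\cE(F)$.
\end{proof}

\subsection{Approximating $W(G)$ using the population chain}\label{sec:algorithm}

Start the lazy population chain with every set empty. Since $W(G_t)\le\Lambda^n$, this state has probability at least $\Lambda^{-n^2M}$ under $\pi$. By Lemma~\ref{lem:population} and~\eqref{eq:mixing}, the chain is within distance $\delta$ of $\pi$ after
\[
\bigl\lceil nM^2\bigl(n^2M\ln\Lambda+\ln(1/\delta)\bigr)\bigr\rceil
\]
steps, where $M=O(n^2\Lambda^{p+3})$. A step needs at most one graph search and a few random choices with rational probabilities. At the end of the run, $X_{t,1}$ is within distance $\delta$ of $\mu_t$ for each $t$. Taking $t=n$ proves Theorem~\ref{thm:main}(i).

For counting, we use $1/W(G)=\prod_{t=1}^n\rho_t$. Let $0<\varepsilon\le1$, $s=\lceil64n\Lambda/\varepsilon^2\rceil$ and $\delta=1/(8ns)$. For each $t\in[n]$, make $s$ fresh runs of the chain, and let $\hat\rho_t$ be the proportion of them in which $v_t\notin X_{t,1}$. Put $Z=\prod_t\hat\rho_t$, and output $1/Z$, or any value if $Z=0$.

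\subsubsection{Error analysis}

Suppose first that the samples are exact. Then $\Ex Z=1/W(G)$. By~\eqref{eq:rho}, $\Var\hat\rho_t\le\rho_t/s\le\rho_t^2\Lambda/s$, and so
\[
\frac{\Var Z}{(\Ex Z)^2}\le\Bigl(1+\frac\Lambda s\Bigr)^n-1\le e^{\varepsilon^2/64}-1\le\frac{\varepsilon^2}{32}.
\]
By Chebyshev's inequality, $|Z\,W(G)-1|\le\varepsilon/2$ with probability at least $\frac78$. In that event $1/Z$ is an $\varepsilon$-approximation to $W(G)$. The $ns$ actual samples can be coupled to agree with exact ones, except with probability $ns\delta=\frac18$. So the algorithm succeeds with probability at least $\frac34$, and the proof of Theorem~\ref{thm:main} is complete.\qed

\section{Approximating $W(G)$ in some hereditary classes}\label{sec:classes}

Call a class \emph{tractable} if there is an FPRAS for $W(G)$ on that class whenever the weights are bounded by a fixed polynomial in $n$. This includes unweighted counting, and every fixed activity. By Theorem~\ref{thm:main}, a hereditary class is tractable as soon as its bipartite members have bounded treewidth.

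\subsection{Graphs without even holes}\label{sec:even}

Even-hole-free graphs can have arbitrarily large treewidth, even when they contain no $K_4$~\cite{ST}. Their bipartite members, however, are very simple.

\begin{corollary}\label{cor:even}
The class of even-hole-free graphs is tractable.
\end{corollary}

\begin{proof}
A shortest cycle in a bipartite graph is an even hole. So every induced bipartite subgraph is a forest, and Theorem~\ref{thm:main} applies with $p=1$.
\end{proof}

Short even holes can be allowed, by the following result.

\begin{thm}[Wei{\ss}auer~\cite{Weissauer}]\label{thm:weissauer}
For all $s$ and $\ell$, every graph of sufficiently large treewidth has either a hole of length greater than $\ell$, or a $K_{s,s}$ subgraph, not necessarily induced.\qed
\end{thm}

\begin{corollary}\label{cor:long}
For all $s$ and $\ell$, the class of $K_{s,s}$-free graphs with no even hole of length greater than $\ell$ is tractable.
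\end{corollary}

\begin{proof}
In a bipartite graph, all holes are even and all $K_{s,s}$ subgraphs are induced. So Theorem~\ref{thm:weissauer} bounds the bipartite treewidth.
\end{proof}

\subsection{Graphs without an induced subdivision}\label{sec:subdivision}

Let $\cC(d,H)$ be the class of $K_{1,d}$-free graphs in which no induced subgraph is a subdivision of $H$. A subdivision of $K_{2,3}$ contains a claw, so even the small case $\cC(3,K_{2,3})$ is the whole class of claw-free graphs.

The \emph{$k\times k$ wall} is the usual brick-wall portion of the hexagonal lattice, with $k$ rows of $k$ faces. We need the following structural theorem.

\begin{thm}[Korhonen~\cite{Korhonen}]\label{thm:korhonen}
For all $k$ and $\Delta$, every graph with maximum degree at most $\Delta$ and sufficiently large treewidth has an induced subgraph which is either a subdivision of the $k\times k$ wall, or the line graph of such a subdivision.\qed
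\end{thm}

We also need a standard fact about walls.

\begin{obs}\label{obs:wall}
If $H$ is planar and subcubic, and $k$ is large enough, then every subdivision of the $k\times k$ wall contains an induced subdivision of $H$.
\end{obs}

\begin{proof}
Being planar, $H$ is a minor of some wall. Being subcubic, it then has a subdivision $H'$ which is a subgraph of the hexagonal lattice, though perhaps not an induced one~\cite{Diestel}. Partition the faces of the lattice into groups of seven, each consisting of a central face and its six neighbours, and delete the vertices of the central faces. What remains is an induced copy of the lattice with every edge subdivided twice. In this copy, keep only the vertices corresponding to $V(H')$ and those which subdivide edges of $H'$. They induce a subdivision of $H$, which lies within a finite wall. The property is preserved when that wall is subdivided.
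\end{proof}

\begin{thm}\label{thm:dichotomy}
Let $H$ be a graph.
\begin{enumerate}[label=\textup{(\roman*)},topsep=3pt,itemsep=0pt]
\item If $H$ is planar and subcubic, then $\cC(d,H)$ is tractable for every $d$.
\item Otherwise, for every $d\ge5$, there is a fixed activity at which $W(G)$ has no FPRAS on $\cC(d,H)$, unless $\mathsf{NP}=\mathsf{RP}$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), take $k\ge2$ as in Observation~\ref{obs:wall}, and let $G\in\cC(d,H)$ be bipartite. Neighbourhoods in $G$ are independent, so its maximum degree is less than $d$. It has no induced subdivision of the $k\times k$ wall. Nor does it contain the line graph of one, since that has triangles. So Theorem~\ref{thm:korhonen} bounds the treewidth of $G$ in terms of $d$ and $H$, and Theorem~\ref{thm:main} applies.

Part (ii) follows from known hardness results. If $H$ has a vertex of degree at least four, then $\cC(d,H)$ contains all cubic graphs. For these there is no FPRAS at any activity greater than $4$, unless $\mathsf{NP}=\mathsf{RP}$~\cite{GSV,SlySun}. If $H$ is not planar, then $\cC(d,H)$ contains all planar graphs of maximum degree at most four. For these, Goldberg, Jerrum and McQuillan~\cite{GJM} proved the same conclusion at every sufficiently large activity.
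\end{proof}

\section{Lower bounds}\label{sec:limits}

\subsection{Chains which change one vertex at a time}\label{sec:glauber}

Call a Markov chain on $\cI(G)$ \emph{single-site} if $\mu_G$ is stationary for it, and each step inserts or deletes at most one vertex. By its \emph{mixing time} we mean the number of steps needed to come within total variation distance $\frac18$ of $\mu_G$ from every starting state. Let $T_k$ be the complete binary tree of height $2k$, which has $4^k$ leaves.

\begin{lemma}\label{lem:slow}
Let $k\ge2$, and let $G$ be a bipartite graph with a spanning tree $T$ which is a subdivision of $T_k$. Let $m=|E(T)|$, $q=m^2$ and $w(v)=q^{\deg_T(v)}$. Then every single-site chain has mixing time at least $m^{k-1}/64$.
\end{lemma}

\begin{proof}
Let $L,R$ be the two sides of $G$. For $I\in\cI(G)$, let $e(I)$ be the number of edges of $T$ with no end in $I$. Then $w(I)=q^{m-e(I)}$. These $e(I)$ edges are precisely the edges of $T$ with exactly one end in $I\oplus R$. So they determine $I\oplus R$ up to complementation, and at most $2\binom mj$ independent sets have $e(I)=j$. As $e(L)=e(R)=0$, we obtain
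\[
2q^m\le W(G)\le2q^m(1+1/q)^m\le4q^m.
\]
In particular, $\mu_G(L)=\mu_G(R)\ge\frac14$.

Let $\ell(I)$ be the number of leaves of $T$ in $I\oplus R$. Then $\ell(R)=0$, $\ell(L)=4^k$, and a step changes $\ell$ by at most one. So every trajectory from $R$ to $L$ meets
\[
\Gamma=\{I\in\cI(G):\ \ell(I)=1+4+\dots+4^{k-1}\}.
\]
The indicator of $I\oplus R$ is a signed sum of the indicators of the subtrees below the $e(I)$ edges just described, and possibly of the whole tree. So $\ell(I)$ is a signed sum of at most $e(I)+1$ powers of two.

Write an integer in two's complement binary, append a zero on the right, and count the places where consecutive digits differ. Adding or subtracting a power of two flips one block of consecutive digits, so it changes this count by at most two. The count is $0$ for zero, and $2k$ for $1+4+\dots+4^{k-1}$. Hence $e(I)\ge k-1$ for every $I\in\Gamma$, and
\[
\mu_G(\Gamma)\le\sum_{j\ge k-1}\binom mj q^{-j}\le2m^{1-k}.
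\]

Start the chain at $R$. By stationarity, the probability that it is in $\Gamma$ at any given time is at most $\mu_G(\Gamma)/\mu_G(R)\le8m^{1-k}$. At the mixing time $\tau$, it is at $L$ with probability at least $\frac18$. Therefore $8\tau m^{1-k}\ge\frac18$.
\end{proof}

\begin{thm}\label{thm:glauber}
For a hereditary class $\cC$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},topsep=3pt,itemsep=0pt]
\item $\cC$ has bounded bipartite pathwidth.
\item Glauber dynamics has polynomial mixing time on $\cC$ for all polynomially bounded weights.
\item There are single-site chains with polynomial mixing time on $\cC$ for all integer weights at most $n^6$.
\end{enumerate}
\end{thm}

\begin{proof}
That (i) implies (ii) is the theorem of Dyer, Greenhill and M\"uller~\cite{DGM}, and (ii) clearly implies (iii). Suppose that (i) fails. Robertson and Seymour~\cite{RS} proved that any fixed forest is a minor of every graph of sufficiently large pathwidth. Since $T_k$ is subcubic, it follows that for every $k$ some bipartite member of $\cC$ has a subdivision $T$ of $T_k$ as a subgraph. The subgraph induced by $V(T)$ belongs to $\cC$, and has $n=m+1$ vertices. Lemma~\ref{lem:slow} gives it weights at most $n^6$ for which the mixing time is at least $(n-1)^{k-1}/64$. As $k$ is arbitrary, (iii) fails.
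\end{proof}

Weights are not needed to separate our algorithm from Glauber dynamics. Recall that a graph is \emph{chordal} if it has no holes, so that chordal graphs are covered by Corollary~\ref{cor:even}.

\begin{corollary}\label{cor:chordal}
There are unweighted chordal graphs, for arbitrarily large $n$, on which every single-site chain has mixing time $n^{\Omega(\log n)}$.
\end{corollary}

\begin{proof}
Take $G=T=T_k$ in Lemma~\ref{lem:slow}. Replace each vertex $v$ by a clique of size $w(v)$, and join the cliques of adjacent vertices completely. The result is chordal, and has $n=2^{\Theta(k)}$ vertices. Its uniform distribution on independent sets projects onto $\mu_G$, and a single-site step changes the projection in at most one vertex. Start from a uniformly random set with projection $R$. The proof of Lemma~\ref{lem:slow} then applies to the projection, and gives mixing time at least $m^{k-1}/64=2^{\Omega(k^2)}$.
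\end{proof}

\subsection{Dependence on the width and the weights}\label{sec:parameters}

The exponent in Theorem~\ref{thm:main} must grow with $p$, unless $\mathsf{W[1]}$ has randomised fixed-parameter algorithms. Lin~\cite{Lin} showed that it is $\mathsf{W[1]}$-hard to distinguish graphs with an independent set of size $k$ from those with none larger than $k/3$. Given such a graph $(V,E)$, form a graph $G'$ on $V\times[k]$ by joining distinct vertices $(u,i)$ and $(v,j)$ whenever $i=j$, $u=v$ or $uv\in E$. The independence number of $G'$ is $k$ in the first case and at most $k/3$ in the second, so $\btw(G')\le2k$. Give each of its $N$ vertices weight $N$. Then $W(G')\ge N^k$ in the first case, and $W(G')\le(k+1)N^{2k/3}$ in the second. Approximating $W(G')$ distinguishes the two.

We do not know whether the dependence on $\Lambda$ can be made polynomial in $\log\Lambda$. At activity $4^n$, an approximation to $W(G)$ reveals the independence number. So such an algorithm, even for $p=1$, would find the size of a maximum independent set in an even-hole-free graph in randomised polynomial time. As far as we know, that problem is still open.

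\end{document}
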